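\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{The Price of Order Without Materialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Lu, and Chen classified ordered-set queries in a memory that is edited
only at its tail and read in one forward pass. Their measure is the
\emph{write-read product}: the total data written over $n$ insertions times the
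worst-case data read by a query. Their theorem assumes abstract keys, an
oblivious merge schedule, and components that encode only their own keys. We
remove all three assumptions. For arbitrary encodings, adaptive randomized
updates, and bounded-error queries, the optimal products are:
\begin{itemize}[leftmargin=1.6em,itemsep=1pt,topsep=2pt]
\item Membership: $\Theta(n\log^2 n)$.
\item Order and range queries: $\Theta(n\log^3 n)$ over abstract keys, and
$\Theta(n\log^2 n)$ over integer keys.
\item Select: $\Theta(n^2)$.
\end{itemize}
In every case we determine the whole write-read tradeoff, up to a constant
factor in each cost. The abstract-key argument proves their suffix-recourse
conjecture. The integer-key bound comes from a new data structure, which
removes the $\log\log n$ factor that rank queries pay under materialization.
\end{abstract}

\section{Introduction}\label{sec:intro}

The logarithmic method of Bentley and Saxe~\cite{BS80} keeps a growing set as a
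stack of static components and occasionally merges the youngest ones. Wang, Lu,
and Chen~\cite{WLC26} asked what this discipline costs when a query must scan
the stack once, from old to young. Let $E$ be the total data written during $n$
insertions and $\Rhat$ the worst-case data read by a query. They showed that
the optimal $E\Rhat$ is $\Theta(n\log^2 n)$ for membership,
$\Theta(n\log^3 n)$ for order and range queries, and $\Theta(n^2)$ for select.

Their theorem concerns \emph{abstract} keys, which can only be hashed and
compared, and \emph{strongly materialized} structures. In such a structure each
component holds a block of consecutive insertions, is encoded without reference
to any other component, and is merged on a schedule fixed in advance. The
components can then be made hard one at a time, and their read costs add.

The memory itself imposes none of these restrictions. Suppose that a batch $B$
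is written after a set $A$. A query that has searched $A$ knows its gap in $A$,
so $B$ can be indexed by that gap and only a small part of $B$ need be searched.
If many insertions enter one gap, the structure can respond by rewriting part
of $A$. It can also copy old keys, store coded combinations of them, and
randomize its choices.

\noindent\textbf{Question.}
Which pairs $(E,\Rhat)$ are achievable if the only restrictions are that edits
occur at the tail and reads move forward?

Appendix~A of~\cite{WLC26} raises this question for predecessor. It proves
$E\Rhat=\Omega(n\log^3 n)$ for deterministic structures with
$\Rhat\le\log_2 n+O(1)$, and reduces the remaining deterministic range to a
\emph{suffix-recourse conjecture} about search trees. The randomized case and
non-materialized select are also left open there.

\subsection{Our Results}

We work in the \emph{LIFO model}, which has only the two restrictions in the
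question (Section~\ref{sec:model}). The \emph{point queries} are membership and
point-emptiness. The \emph{order queries} are predecessor, successor, rank,
range-count, range-sum, range-minimum, range-maximum, and interval emptiness.
Logarithms are binary, and $L=\log n$.

\begin{theorem}[Unrestricted Classification]\label{thm:main}
In the LIFO model, with adaptive randomized updates and bounded-error queries,
\[
\min E\Rhat=
\begin{cases}
\Theta(n\log^2 n) & \text{for point queries, over abstract or integer keys},\\
\Theta(n\log^2 n) & \text{for order queries over integer keys},\\
\Theta(n\log^3 n) & \text{for order queries over abstract keys},\\
\Theta(n^2) & \text{for select, over abstract or integer keys}.
\end{cases}
\]
\end{theorem}

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{@{}llll@{}}
\toprule
query & keys & strongly materialized~\cite{WLC26} & unrestricted (this paper)\\
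\midrule
point queries & either & $\Theta(nL^2)$ & $\Theta(nL^2)$\\
order queries & abstract & $\Theta(nL^3)$ & $\Theta(nL^3)$\\
rank, range-count, range-sum & integer & $\Theta(nL^2\log L)$ & $\Theta(nL^2)$\\
predecessor & integer & $\Omega(nL^2)$, $O(nL^2\log L)$ & $\Theta(nL^2)$\\
select & either & $\Theta(n^2)$ & $\Theta(n^2)$\\
\bottomrule
\end{tabular}
\end{center}

We also determine the tradeoff curves behind these products. Put
\[
\Psi(w,r)=w\log\Bigl(1+\frac rw\Bigr)+r\log\Bigl(1+\frac wr\Bigr).
\]
This function increases in both arguments, and
$\Psi(\lambda w,\lambda r)=\lambda\Psi(w,r)$.

\begin{theorem}[Complete Tradeoff]\label{thm:tradeoff}
Let $w,r\ge1$. Let $g=L$ for order queries over abstract keys, and $g=1$
otherwise.
\begin{enumerate}[label=(\alph*),itemsep=1pt,topsep=2pt]
\item For a point or order query, $E\le wn$ and $\Rhat\le rg$ imply
$\Psi(w,r)=\Omega(L)$. Conversely, if $\Psi(w,r)\ge L$, then a deterministic
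structure has $E=O(wn)$ and $\Rhat=O(rg)$.
\item For select, $E\le wn$ and $\Rhat\le r$ imply $wr=\Omega(n)$. Conversely,
if $wr\ge n$, then a deterministic structure has $E=O(wn)$ and $\Rhat=O(r)$.
\end{enumerate}
The implied constants do not depend on $w$ or $r$.
\end{theorem}

For example, predecessor with $O(\log n)$ reads requires $n^{1+\Omega(1)}$
writes over abstract keys, while $O(n\log n)$ writes suffice over integer keys.
Corollary~\ref{cor:recourse} proves the suffix-recourse conjecture in its
combinatorial form. Proposition~\ref{prop:matpred} closes the gap for integer
predecessor inside the materialized model as well.

The classification in~\cite{WLC26} also lists the global minimum and maximum
alongside membership. That entry does depend on materialization: a structure
that keeps only the current extremum has product $O(n)$.

\subsection{Overview}

An unrestricted structure has no components to count, so we work with a binary
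tree over time. A node splits an interval of insertions into an earlier part
$A$ and a later part $B$. We show that, at the end of $A$, a random query is
likely to read $\Omega(g)$ tokens that were written during $A$ and lie beneath
$\Omega(|A|)$ other tokens. During $B$ the structure must either pop all the
tokens above them or let the query keep reading them. No pop or read is charged
to two nodes. Splitting every interval in the ratio $w:r$ produces $\Psi$.

Section~\ref{sec:membership} develops this accounting and applies it to
membership. In Section~\ref{sec:order} we insert all of $B$ into a random gap
of $A$, recursively, and query next to the newest key. The gap is chosen only
after $A$ has been encoded, so the encoding cannot favor it.
Section~\ref{sec:select} shows that, for select, every $O(\Rhat)$ new minima
force $\Omega(n)$ writes. Section~\ref{sec:integer} gives the integer
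structure. Each component stretches the universe where its keys are crowded,
and younger components are indexed in the stretched coordinates. A slow search
moves the query far from its neighbors, and this cannot happen often.

\subsection{Related Works}

\paragraph{The Merge-Stack Model.}
The closest work is~\cite{WLC26}. From it we take the model, prefix invariance,
the observation that a search must read a key to distinguish the two adjacent
gaps, and the slab instance and upper bound for select.

\paragraph{Static-to-Dynamic Transformations.}
Our merge schedules are the binomial transforms of Bentley and
Saxe~\cite{BS80}. Their optimality among schemes that rebuild whole components
is studied in~\cite{BS80,Meh81,MRYY21}, and Yi~\cite{Yi08} proves related
tradeoffs for indexes of indivisible items. The shape of the curve $\Psi$ is
thus classical. We show that arbitrary encodings cannot improve on it.

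\paragraph{Lower-Bound Techniques.}
Charging a pair of times to their lowest common ancestor is the method of
P\u{a}tra\c{s}cu and Demaine~\cite{PD06}. Comparing a random query with a
recently inserted key is familiar from lower bounds on buffered
membership~\cite{YZ10,VZ13}. Adversaries that insert into nested intervals
appear for external dictionaries~\cite{BF03} and online labeling~\cite{BKS12}.
Labeling bounds alone cannot give our result: they are at most $O(n\log n)$
for polynomial label ranges, which correspond to $O(\log n)$ reads. Our select
proof covers all positions by a few ranks and a few shifts, as in the
simultaneous-messages bound for addressing~\cite{BGKL03}.

\paragraph{Fractional Cascading.}
Fractional cascading~\cite{CG86} stores in each catalog a sample of the next one
to be searched. Here the next catalog does not yet exist, so our integer
structure adapts each catalog to the previous ones. Its recursive bucketing
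resembles interpolation search trees~\cite{MT93}, and its composed rescalings
resemble arithmetic coding.

\section{Preliminaries}\label{sec:model}

We use the serialized model of~\cite[Section~2.5 and Appendix~A]{WLC26}, with no
condition on layout. Throughout, $n$ is sufficiently large,
$[N]=\{0,\dots,N-1\}$, and keys and values lie in $[U]$, where
$n^2\le U\le n^{O(1)}$.

\subsection{The LIFO Model}

A \emph{token} is a word of at most $\kappa L$ bits, for a sufficiently large
constant $\kappa$. Distinct keys $x_1,\dots,x_n$ arrive with their values. At
step $t$ the \emph{updater} turns the token string $s_{t-1}$ into $s_t$ by
popping a suffix and pushing new tokens, at unit cost per token popped or
pushed. The string $s_0$ is empty, and the updater may use the whole history
for free. A token is \emph{born} at the step that pushes it. Birth times are
nondecreasing along $s_t$.

The \emph{evaluator} receives a query and reads the current string at
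adaptively chosen, increasing addresses. An address past the end returns a
blank. Each read costs one, and computation is free. As in Appendix~A
of~\cite{WLC26}, the evaluator learns about the state, including the current
time, only by reading.

Both parties see public coins, and the evaluator also has private coins. For
every choice of public coins, insertion sequence, time, and query, the answer
must be correct with probability at least $2/3$. The write cost $E$ is the
maximum over sequences of the expected total update cost. The read cost $\Rhat$
is the maximum over sequences, times, and queries of the expected number of
reads. Both expectations are over all coins.

\subsection{Queries and Key Models}

Membership returns the value of a given key, and point-emptiness reports
whether that key is present. Predecessor and successor return the value of the
nearest key at most, or at least, the given one. Rank counts the keys at most
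the given one. A range query names a closed interval and returns the number of
keys in it, the sum, minimum, or maximum of their values, or whether it is
empty. Missing answers are reported by a special symbol. Select returns the
key of a given rank.

\emph{Integer keys} have their numerical order. For \emph{abstract keys}, the
elements of $[U]$ are only labels, and the adversary chooses an unrelated order
$\prec$. The updater sees $\prec$ on the keys inserted so far. In addition to
its bits, a token may hold the \emph{handle} of one inserted key. The evaluator
may compute freely with labels, but it can compare under $\prec$ only the
query's keys and keys whose handles it has read. A query instance specifies the
position of its keys in the order, so a label that is never inserted may occupy
different positions in different instances.

\begin{lemma}[Basic Facts]\label{lem:basic}\leavevmode
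\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item If two strings share their first $\ell$ tokens, then runs on them with the
same query and coins read the same addresses up to $\ell$, and the same first
address beyond $\ell$, if any.
\item Several runs can be carried out in one pass, at the sum of their costs.
\item A structure for abstract keys gives one for integer keys with the same
costs.
\item For each query type above, $\Rhat\ge1/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), the prefix invariance of~\cite[Lemma~A.1]{WLC26}, follows by induction
on the reads. For (ii), always serve the smallest pending address. For (iii),
take $\prec$ to be the numerical order and store each handle as its label,
which increases $\kappa$ by a constant. For (iv), take a query with different
answers on two inputs. With shared coins, the two outputs agree with
probability at most $2/3$, and they agree whenever nothing is read.
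\end{proof}

\subsection{Baseline Upper Bounds}

\begin{lemma}[Binomial Schedule~\cite{BS80}]\label{lem:binomial}
If $\binom{h+W}{W}>n$, then some fixed schedule of suffix merges keeps at most
$W$ components and writes each key at most $h$ times. If $\Psi(w,r)\ge L$, one
may take $h=\lceil3w\rceil$ and $W=\lceil3r\rceil$.
\end{lemma}

\begin{proof}
Schedule $(h,W)$ handles no insertions if $hW=0$. Otherwise it runs schedule
$(h-1,W)$, merges the resulting components with the next key, and runs schedule
$(h,W-1)$ on top. By Pascal's rule it handles $\binom{h+W}{W}-1$ insertions.
The second claim follows from
$\binom{h+W}{W}\ge\max\{(1+h/W)^W,(1+W/h)^h\}\ge2^{\Psi(h,W)/2}$.
\end{proof}

A static structure that makes $O(1)$ random-access reads can be read forward
once it is repeated $O(1)$ times. Dictionaries~\cite{FKS84}, prefix sums, and
range extrema in an array~\cite{BFC00} all have linear-space structures with
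$O(1)$ reads. A component of $m$ keys therefore has an $O(m)$-token
\emph{answer table} with two properties. It answers point queries in $O(1)$
forward reads. Given the ranks of a query's keys within the component, it also
yields the component's contribution to any order query in $O(1)$ forward reads.
Each component begins with a header giving its length.

\begin{proposition}[Baseline]\label{prop:baseline}
If $\Psi(w,r)\ge L$, then $E=O(wn)$ is achievable with $\Rhat=O(r)$ for point
queries and $\Rhat=O(rL)$ for order queries, over either kind of key.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:binomial}. Each component stores a balanced search tree in
preorder, which finds local ranks in $O(L)$ reads, followed by its answer table.
\end{proof}

\section{Membership}\label{sec:membership}

We first prove an accounting lemma that applies to every LIFO structure. We
then verify its hypothesis for point queries, with $g=1$.
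Section~\ref{sec:order} verifies it for order queries, with $g=L$.

\subsection{Time Trees}

A \emph{time tree} is a binary tree of intervals with root $\{1,\dots,n\}$. Each
internal node $v$ is partitioned into its two children, an earlier interval
$A_v$ with $|A_v|\ge n^{1/4}$ and a nonempty later interval $B_v$. For any times
$i<j$, at most one node has $i\in A_v$ and $j\in B_v$.

\begin{definition}[Cores and Pinning]\label{def:pinned}
Let $0<\eps<1$. The \emph{core} of an interval $A=(a,b]$ is the set of tokens of
$s_b$ that were born in $A$ and are followed in $s_b$ by at least $\eps|A|$
tokens.

A structure is \emph{$(\eps,g)$-pinned} if every time tree has a joint
distribution of an insertion sequence and queries $q_1,\dots,q_n$, independent
of the coins, with the following property. For each internal node $v$ with
$A_v=(a,b]$ and each $t\in B_v$, the run of $q_t$ on $s_b$ reads at least
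$\eps g$ tokens of the core of $A_v$ with probability at least $\eps$.
\end{definition}

The definition runs $q_t$ on the old string $s_b$, so it can be checked without
knowing how the structure behaves during $B_v$.

\begin{lemma}[Pop or Read]\label{lem:popread}
Let $w,r\ge1$. Suppose an $(\eps,g)$-pinned structure has $\Rhat\le rg$ and pops
at most $wn$ tokens in expectation on every sequence. Then
$\Psi(w,r)\ge\eps^2L/16$.
\end{lemma}

\begin{proof}
Fix a time tree and its distribution. Let $D_v$ count the tokens born in $A_v$
and popped in $B_v$. For $t\in B_v$, let $R_{v,t}$ count the tokens born in
$A_v$ that $q_t$ reads on $s_t$. No pop or read is counted at two nodes, so
\begin{equation}\label{eq:budget}
\sum_v\Ex D_v\le wn,\qquad \sum_v\sum_{t\in B_v}\Ex R_{v,t}\le rgn.
\end{equation}
Suppose the event in Definition~\ref{def:pinned} occurs for $v$ and $t$. If some
core token is popped during $B_v$, then so are all tokens that follow it in
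$s_b$. These were born in $A_v$, so $D_v\ge\eps|A_v|$. Otherwise the core lies
in a common prefix of $s_b$ and $s_t$, and Lemma~\ref{lem:basic}(i) gives
$R_{v,t}\ge\eps g$. Taking expectations and averaging over $t\in B_v$,
\[
\frac{\Ex D_v}{|A_v|}+\frac{\sum_{t\in B_v}\Ex R_{v,t}}{g|B_v|}\ \ge\ \eps^2 .
\]
Multiply by $\mu_v=\min\{|A_v|/w,\ |B_v|/r\}$ and sum over $v$. By
\eqref{eq:budget},
\begin{equation}\label{eq:mu}
\eps^2\sum_v\mu_v\le2n.
\end{equation}

We now choose the tree. If $w/r$ or $r/w$ exceeds $n^{1/8}$, then
$\Psi(w,r)\ge L/8$ and we are done. Otherwise put $\theta=w/(w+r)$, and split
every interval $v$ of length $N>\sqrt n$ with $|A_v|=\lceil\theta N\rceil$. Both
$\theta N$ and $(1-\theta)N$ are at least $n^{3/8}/2\ge n^{1/4}$. So this is a
time tree, and
\[
\theta N\le|A_v|\le2\theta N,\qquad
\tfrac12(1-\theta)N\le|B_v|\le(1-\theta)N,\qquad
\mu_v\ge\frac{N}{2(w+r)}.
\]
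Gibbs' inequality gives
\begin{align*}
N\log N-|A_v|\log|A_v|-|B_v|\log|B_v|
&\le|A_v|\log\tfrac1\theta+|B_v|\log\tfrac1{1-\theta}\\
&\le\frac{2N\,\Psi(w,r)}{w+r}\ \le\ 4\Psi(w,r)\,\mu_v.
\end{align*}
Leaves have length at most $\sqrt n$, so the left sides telescope to at least
$nL/2$. With \eqref{eq:mu} we obtain $nL/2\le8n\Psi(w,r)/\eps^2$.
\end{proof}

\begin{corollary}[Product Floor]\label{cor:product}
For constant $\eps$, an $(\eps,g)$-pinned structure has
$E\Rhat=\Omega(ngL^2)$.
\end{corollary}

\begin{proof}
Applying Definition~\ref{def:pinned} to the tree with a single split at
$\lceil n/2\rceil$ gives $E\ge\eps^2n/2$ and $\Rhat\ge\eps^2g$. Hence
$w=\max\{1,E/n\}$ and $r=\max\{1,\Rhat/g\}$ satisfy $wr=O(E\Rhat/(ng))$. Since
$\ln(1+u)\le\sqrt u$, we have $\Psi(w,r)\le3\sqrt{wr}$. Now apply
Lemma~\ref{lem:popread}.
\end{proof}

\subsection{The Membership Bound}

The few tokens above a core cannot describe the keys of its interval, so
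queries for those keys must often enter the core. The decision to enter is made
from older tokens, which know nothing about these keys. A random query
therefore enters about as often.

\begin{lemma}[Point Queries Are Pinned]\label{lem:point}
Every point-emptiness structure over integer keys with $E\le n^2$ is
$(\eps,1)$-pinned, for $\eps=\min\{1/10,\,1/(4\kappa)\}$.
\end{lemma}

\begin{proof}
Insert a uniformly random sequence of distinct keys, with fixed values. Let
every $q_t$ ask for the same independent uniform key in $[U]$. Consider
$A=(a,b]$ with $m=|A|\ge n^{1/4}$. Condition on the public coins and on
$x_1,\dots,x_a$, which fixes $s_a$. Call $x_{a+1},\dots,x_b$ the \emph{new}
keys.

A \emph{summary} $\sigma$ consists of integers $0\le\ell\le e\le n^3$ with
$\ell\le|s_a|$, and a string of at most $\lceil\eps m\rceil$ tokens. It
describes the strings that begin with the first $\ell$ tokens of $s_a$, are
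arbitrary at addresses in $(\ell,e]$, and end with the given tokens after
address $e$. There are at most $n^{m/4+O(1)}$ summaries.

On such a string, let $p_{\ell,e}(z)$ be the probability that query $z$ reads an
address in $(\ell,e]$. This is the probability that its first address beyond
$\ell$ is at most $e$. By Lemma~\ref{lem:basic}(i), it depends only on $\ell$,
$e$, and $z$. Let $Y_\sigma$ be the set of $z$ for which, with probability more
than $1/3$, the evaluator answers ``present'' without reading in $(\ell,e]$.
This set depends only on $\sigma$.

With probability $1-o(1)$, uniformly in the conditioning, both of the following
hold.
\begin{enumerate}[label=(\arabic*),itemsep=1pt,topsep=2pt]
\item Every $Y_\sigma$ of size at most $n$ contains fewer than $m/2$ new keys.
\item For all $\ell$ and $e$, the mean of $p_{\ell,e}$ over the new keys exceeds
its mean over $[U]\setminus\{x_1,\dots,x_a\}$ by at most $1/24$.
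\end{enumerate}
Indeed, a fixed summary violates (1) with probability at most
$2^m(n/(U-n))^{m/2}\le(8/n)^{m/2}$. A fixed pair violates (2) with probability
at most $\exp(-2m/24^2)$, by Hoeffding's inequality for sampling without
replacement~\cite{Hoe63}. Union bounds cover all summaries and all $O(n^6)$
pairs. In addition, Markov's inequality gives $|s_b|\le n^3$ with unconditional
probability at least $1-1/n$.

Assume all three events. Let $\ell$ count the tokens of $s_b$ born by time $a$,
and put $e=\max\{\ell,|s_b|-\lceil\eps m\rceil\}$. The core occupies exactly
the addresses $(\ell,e]$, and the tokens after it complete a summary $\sigma$
of $s_b$. By correctness, $Y_\sigma$ contains only inserted keys, so
$|Y_\sigma|\le n$. A new key outside $Y_\sigma$ is reported present with
probability at least $2/3$, and hence has $p_{\ell,e}\ge1/3$. By (1), the mean
of $p_{\ell,e}$ over the new keys is at least $1/6$. By (2), its mean over $[U]$
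is at least $(1-1/n)/8$. Thus the random query reads a core token with overall
probability at least $1/8-o(1)\ge\eps$.
\end{proof}

\begin{theorem}[Membership Bound]\label{thm:membership}
For every point or order query, over either kind of key,
$E\Rhat=\Omega(nL^2)$. If $E\le wn$ and $\Rhat\le r$ with $w,r\ge1$, then
$\Psi(w,r)=\Omega(L)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(iii) we may assume integer keys. Each of these queries
decides whether a key $z$ is present. For predecessor and successor, store each
key as its own value. For a range query, use $[z,z]$ and unit values. For rank,
compare the ranks of $z$ and $z-1$, taking majorities over $O(1)$ runs in one
pass. These reductions preserve $E$ and multiply $\Rhat$ by a constant, so it
suffices to treat point-emptiness.

If $E>n^2$, then $E\Rhat>n^2/3$ and $\Psi(w,r)\ge\Psi(n,1)\ge L$. Otherwise
apply Lemma~\ref{lem:point}, Lemma~\ref{lem:popread}, and
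Corollary~\ref{cor:product}.
\end{proof}

\section{Order Queries}\label{sec:order}

Keys are abstract in this section. We construct one distribution under which a
query must search the cores of many intervals, at $\Omega(L)$ reads each.

\subsection{Nested Insertions}

Fix a time tree. Give $x_i$ the label $i$ and the value $i$ (or the value $1$,
for unit-weight sums). Only the order is random, and it is defined recursively.
Within a leaf, keys increase with time. At an internal node $v$, order $A_v$
and $B_v$ recursively and draw an independent uniform
$J_v\in\{1,\dots,|A_v|\}$. Place all keys of $B_v$, as one block, immediately
above the $J_v$-th smallest key of $A_v$.

The query $q_t$ uses two keys $y\prec y'$ with labels $n+1$ and $n+2$, placed
immediately above $x_t$ among $x_1,\dots,x_t$. A range query asks about
$[y,y']$. The other order queries ask about $y$.

\begin{lemma}[Nested Gaps]\label{lem:nested}
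Let $A_v=(a,b]$, and let $k_1\prec\dots\prec k_m$ be its keys.
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item The keys $k_1,\dots,k_m$ are consecutive among $x_1,\dots,x_b$.
\item For every $t\in B_v$, the keys of $q_t$ lie immediately above $k_{J_v}$
among $x_1,\dots,x_b$.
\item The index $J_v$ is independent of the order of $x_1,\dots,x_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\le a$, some ancestor $u$ of $v$ has $i\in A_u$ and $v\subseteq B_u$. So
$x_i$ lies on the same side of all keys of $v$. This gives (i), and with the
definition of $J_v$ it gives (ii). By induction on the tree, the order of
$x_1,\dots,x_b$ depends only on those $J_u$ with $\min B_u\le b$. Since
$\min B_v=b+1$, (iii) follows.
\end{proof}

\subsection{The Order Bound}

\begin{lemma}[Order Queries Are Pinned]\label{lem:order}
Every structure for an order query over abstract keys is $(1/12,L)$-pinned.
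\end{lemma}

\begin{proof}
Fix $v$ and use the notation of Lemma~\ref{lem:nested}. For $1\le j\le m$, let
$Z_j$ be the query on $s_b$ with $y$ and $y'$ immediately above $k_j$. Call $j$
\emph{found} if the run of $Z_j$ reads a handle of $k_j$.

\emph{Many indices are found.} Move $y$ to the position immediately below
$k_j$. This changes the correct answer for each order query. With shared coins,
the two runs are identical unless a handle of $k_j$ is read. Their outputs
agree with probability at most $2/3$, so $j$ is found with probability at least
$1/3$.

\emph{Few are found quickly.} Fix all coins and the order of $x_1,\dots,x_b$,
and hence $s_b$. For a found $j$, let $\tau_j$ be the first token read by $Z_j$
that holds the handle of $k_j$. Let $d(j)$ count the reads of handles of
$k_1,\dots,k_m$ in this run, up to and including $\tau_j$. The labels in $Z_j$
do not depend on $j$. By Lemma~\ref{lem:nested}(i), neither do its comparisons
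with older keys. The run therefore depends on $j$ only through one bit for each
handle $k_i$ that it reads, namely whether $i\le j$. The first $d(j)-1$ of these
bits determine $\tau_j$, and so determine $j$. At most $2^{d-1}$ found indices
can have $d(j)=d$, and fewer than $\sqrt m$ have $d(j)\le\frac12\log m$.

\emph{Few are found near the tail.} The tokens $\tau_j$ are distinct and were
born in $A_v$. At most $\lceil m/12\rceil$ of them lie outside the core.

Call $j$ \emph{good} if it is found, $d(j)>\frac12\log m$, and $\tau_j$ is in
the core. For a good $j$, all the tokens counted by $d(j)$ were born in $A_v$
and lie no later than $\tau_j$. So $Z_j$ reads more than
$\frac12\log m\ge L/8$ core tokens. The set of good indices is determined by the
coins and the order of $x_1,\dots,x_b$. By Lemma~\ref{lem:nested}(iii),
\[
\Pr[J_v\text{ is good}]\ \ge\ \frac13-\frac{\sqrt m+\lceil m/12\rceil}{m}
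\ \ge\ \frac1{12}.
\]
Finally, by Lemma~\ref{lem:nested}(ii), the run of $q_t$ on $s_b$ is the run of
$Z_{J_v}$ for every $t\in B_v$.
\end{proof}

\begin{theorem}[Order Bound]\label{thm:order}
For every order query over abstract keys, $E\Rhat=\Omega(nL^3)$. If $E\le wn$
and $\Rhat\le rL$ with $w,r\ge1$, then $\Psi(w,r)=\Omega(L)$.
\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:order} with Lemma~\ref{lem:popread} and
Corollary~\ref{cor:product}.
\end{proof}

\subsection{The Suffix-Recourse Conjecture}

A \emph{suffix-recourse tree} is a binary search tree on the inserted keys,
maintained online from their relative order. Its nodes, the separators
of~\cite{WLC26}, are kept in a list with parents before children. An update
deletes a suffix of the list and appends new nodes. Every retained node keeps
its key and its place in the tree. Height is the largest number of nodes on a
search path. The conjecture in~\cite[Appendix~A]{WLC26} is that height at most
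$R$ forces $\Omega(nL^3/R)$ deletions. Some upper limit on $R$ is implicit,
since $R\ge n$ requires no deletions.

\begin{corollary}[Suffix Recourse]\label{cor:recourse}
Let $R\le n/2$. Every suffix-recourse tree of height at most $R$, even a
randomized one, deletes $\Omega(nL^3/R)$ nodes in expectation on some sequence
of $n$ insertions.
\end{corollary}

\begin{proof}
Regard the list as the token string and a search path as a run. The proof of
Lemma~\ref{lem:order} applies: a search visits nodes in list order, branches
only on comparisons with their keys, and always visits $k_j$ on query $Z_j$.
The proof of Lemma~\ref{lem:popread} also applies, because a retained node on a
query's path stays on that path.

Let $D$ be the largest expected number of deletions. Take $w=\max\{1,D/n\}$ and
$r=R/L$, which is at least $1$ for any tree on $n$ keys. We obtain
$3\sqrt{wr}\ge\Psi(w,r)=\Omega(L)$. On an increasing sequence, each new key
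enters on the right spine and remains there until its node is deleted. Hence
$D\ge n-R\ge n/2$, so $w\le2D/n$ and $D=\Omega(nL^3/R)$.
\end{proof}

\section{Select}\label{sec:select}

Inserting a new minimum changes the answer to every select query. It does not
change what those queries read in the retained prefix. Over a short window of
such insertions, a sparse set of queries outputs most of the old keys while
reading little of the old string. The missing information must be written
during the window.

\subsection{The Window Bound}

By Lemma~\ref{lem:basic}(iii) we may assume integer keys. Let
$N=\lfloor n/2\rfloor$. First insert $a_1,\dots,a_N$, where the $a_i$ are
independent and $a_i$ is uniform in the slab $[in,(i+1)n)$. Then insert the
keys $n-1,n-2,\dots,N$. All values are fixed. At time $N+j$, the key of rank
$j+i$ is $a_i$.

\begin{lemma}[Window Encoding]\label{lem:window}
There is a constant $c\ge1$ with the following property. Suppose $E\le n^2$, let
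$1\le\Delta\le N$ be an integer, and put $M=\lfloor N/\Delta\rfloor$. For
$0\le u<M$, let $E_u$ be the expected write cost of the steps strictly between
$N+u\Delta$ and $N+(u+1)\Delta$. Then
\[
M\Delta\le c\,(1+M\Rhat+E_u).
\]
\end{lemma}

\begin{proof}
Put $t_0=N+u\Delta$, and $K_i=(u+i)\Delta\le t_0$ for $1\le i\le M$. An encoder
and a decoder share all coins, including the evaluator's. The encoder sends
$|s_{t_0}|$, the tokens read by the queries $K_1,\dots,K_M$ on $s_{t_0}$, and
the next $\Delta-1$ edits, with pop and push counts in unary. The transcripts
need no delimiters, since the decoder can simulate the evaluator. Also
$\Ex\log(1+|s_{t_0}|)\le\log(1+E)=O(L)$. So, given the coins, the message has a
prefix-free encoding, of expected length
\[
O\bigl(L(1+M\Rhat+E_u)+\Delta\bigr).
\]

Let $0\le d<\Delta$. The decoder knows how long a prefix of $s_{t_0}$ survives
to time $t_0+d$, and it knows every token after that prefix. By
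Lemma~\ref{lem:basic}(i), it can simulate query $K_i$ on $s_{t_0+d}$. The
correct answer is $a_{i\Delta-d}$. The decoder thus guesses each of
$a_1,\dots,a_{M\Delta}$ correctly with probability at least $2/3$.

By Fano's inequality, the message has at least $2L/3-1$ bits of mutual
information with each of these keys, given the coins. The keys are independent,
so the expected message length is at least $M\Delta(2L/3-1)$. Comparing the two
bounds proves the lemma, as the term $O(\Delta)$ is $o(M\Delta L)$.
\end{proof}

\subsection{The Quadratic Bound}

\begin{theorem}[Select Bound]\label{thm:select}
Over either kind of key, every select structure has $E\Rhat=\Omega(n^2)$. For
each integer $1\le k\le n$, a deterministic structure has $E=O(n^2/k)$ and
$\Rhat=O(k)$.
\end{theorem}

\begin{proof}
Since $\Rhat\ge1/3$, we may assume $E\le n^2$. Let
$\Delta=\lceil2c\Rhat\rceil=O(\Rhat)$. If $\Delta\le N$, then $M\Delta\ge N/2$,
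and Lemma~\ref{lem:window} gives $E_u\ge M\Delta/(2c)-1=\Omega(n)$ for every
$u$. Summing over the $M=\Omega(n/\Rhat)$ disjoint windows proves the bound. If
$\Delta>N$, then $\Rhat=\Omega(n)$. Moreover $E=\Omega(n)$, by the same Fano
argument with $s_N$ as the message.

The upper bound is that of~\cite[Theorem~5.3]{WLC26}. Keep a sorted array
followed by at most $k$ recent keys, and rebuild every $k$ steps. For rank $K$,
put $i=\max\{1,K-k\}$. Read the array entries with indices in $[i,K]$ and all
the recent keys. The answer is the $(K-i+1)$-th smallest key read.
\end{proof}

\section{Integer Keys}\label{sec:integer}

It remains to show that order queries over integer keys meet the lower bound of
Theorem~\ref{thm:membership}. We must find the rank of a query key in every
component, although each component is built before the younger ones are known.

\subsection{Stretching One Component}

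\begin{lemma}[Stretching Map]\label{lem:stretch}
Let $X\subseteq[N]$ have $m\ge1$ elements, let $f\ge2$ be an integer, and
suppose $N,f\le n^{O(1)}$. There are a map $G:[N]\to[3N]$, depths $d(z)\ge0$,
and a table of $O(fm)$ tokens with the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt,topsep=2pt]
\item Given $z$, both $G(z)$ and the rank of $z$ in $X$ can be found in
$O(1+d(z))$ forward reads.
\item $G(z')-G(z)\ge z'-z$ whenever $z<z'$.
\item If $d(z)\ge1$, then $z$ lies in an interval that contains at least two
points of $X$ and on which $G$ multiplies all distances by at least
$f^{d(z)-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $[N]$ into at most $m$ root intervals of length $\lceil N/m\rceil$, the last
possibly shorter. Recursively \emph{split} each interval $I$ that contains at
least two points of $X$, as follows. Let $\alpha$ and $\beta$ be its least and
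greatest such points. The children of $I$ are the part below $\alpha$ (if
nonempty), the part from $\beta$ onward, and at most $f$ pieces of
$[\alpha,\beta)$ of length $\lceil(\beta-\alpha)/f\rceil$, the last possibly
shorter.

Every split interval has at least two children that meet $X$, so there are at
most $m-1$ split intervals. Only the middle pieces can be split again. A split
interval at depth $j$, with roots at depth $0$, therefore has length at most
$\lceil N/(mf^j)\rceil$. Its length is also at least two, and so it is at most
$2N/(mf^j)$.

Let $d(z)$ count the split intervals containing $z$, and define
\[
\rho(z)=f^{\max\{d(z)-1,\,0\}},\qquad G(z)=\sum_{0\le u<z}\rho(u).
\]
The points in no split interval contribute at most $N$ to $\sum_u\rho(u)$. The
points whose deepest split interval is a given one, at depth $j$, contribute at
most $f^j\cdot2N/(mf^j)=2N/m$. The total is below $3N$, so $G$ maps into $[3N]$.
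Part (ii) holds because $\rho\ge1$. For (iii), take the deepest split interval
containing $z$.

For (i), store $N$, $m$, and an array of offsets to the roots, followed by the
trees in preorder. A split interval stores $\alpha$, $\beta$, and the offsets of
its children, so the next child is found in $O(1)$ forward reads. On an unsplit
interval $G$ is affine. Such an interval stores the two coefficients, the number
of points of $X$ to its left, and its own point of $X$, if any. There are
$O(fm)$ intervals, and every stored number has $O(L)$ bits.
\end{proof}

\subsection{Composing the Maps}

\begin{lemma}[Forward Cascade]\label{lem:cascade}
Suppose $\binom{h+W}{W}>n$ and $2\le f\le n$. Order queries over integer keys
have a deterministic structure with $E=O(fhn)$ and $\Rhat=O(W+L/\log f)$.
\end{lemma}

\begin{proof}
Use the schedule of Lemma~\ref{lem:binomial}. Starting from the bottom of the
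stack, divide the live components into groups of $\lceil L\rceil$, the last
possibly smaller. In a group $C_1,C_2,\dots$, let $F_1$ be the identity on
$[U]$. Apply Lemma~\ref{lem:stretch} to $F_i(C_i)\subseteq[3^{i-1}U]$ to obtain
$G_i$, and set $F_{i+1}=G_i\circ F_i$. All these maps are strictly increasing,
and all the universes have size at most $3^{\lceil L\rceil}U=n^{O(1)}$.

Component $C_i$ stores its stretching table and then its answer table. The map
$F_i$ depends only on older components, which stay in place throughout the life
of $C_i$. The tables are therefore written only when $C_i$ is built, and
$E=O(fhn)$.

For a query key $x$, the evaluator enters $C_i$ knowing $F_i(x)$. Let $d_i$ be
the depth of $F_i(x)$ in that table. With $O(1+d_i)$ reads it obtains
$F_{i+1}(x)$ and the rank of $x$ in $C_i$. To bound the depths, put
\[
\Pi_i=\bigl(F_i(x+1)-F_i(x)\bigr)\bigl(F_i(x)-F_i(x-1)\bigr),
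\]
omitting a factor if the neighbor is outside $[U]$. By
Lemma~\ref{lem:stretch}(ii), neither factor decreases with $i$. If $d_i\ge1$,
the interval in Lemma~\ref{lem:stretch}(iii) contains $F_i(x)$ and $F_i(x')$
for some $x'\ne x$. It then contains $F_i(x-1)$ or $F_i(x+1)$. Thus
$\Pi_{i+1}\ge f^{d_i-1}\Pi_i$ in every case. Since $\Pi_1=1$ and every $\Pi_i$
is at most $(3^{\lceil L\rceil}U)^2$, each group has
\[
\sum_i(d_i-1)=O(L/\log f).
\]
There are at most $1+W/L$ groups, so the total number of reads is
$O(W+L/\log f)$. A range query follows both endpoints in the same pass.
\end{proof}

\begin{theorem}[Integer Upper Bound]\label{thm:integer}
If $w,r\ge1$ and $\Psi(w,r)\ge L$, then order queries over integer keys have a
deterministic structure with $E=O(wn)$ and $\Rhat=O(r)$.
\end{theorem}

\begin{proof}
If $w>n$, replace $(w,r)$ by $(n,1)$. If $w\le r$, then $L\le\Psi(r,r)=2r$, and
Lemma~\ref{lem:cascade} applies with $f=2$, $h=\lceil3w\rceil$, and
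$W=\lceil3r\rceil$. If $w>r$, let $f=\lceil\sqrt{w/r}\,\rceil\ge2$. Then
\[
L\le\Psi(w,r)\le r\log\bigl(\mathrm e(1+f^2)\bigr)\le4r\log f.
\]
Take $W=\lceil4r\rceil$ and $h=fW$, so that $\binom{h+W}{W}\ge(1+f)^W>n$.
Lemma~\ref{lem:cascade} gives $E=O(f^2rn)=O(wn)$ and $\Rhat=O(r)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tradeoff}]
The lower bounds are Theorems~\ref{thm:membership}, \ref{thm:order},
and~\ref{thm:select}. The upper bounds are Proposition~\ref{prop:baseline},
Theorem~\ref{thm:integer}, and Theorem~\ref{thm:select} with
$k=\min\{\lceil r\rceil,n\}$. For point and order queries, $w=r=L$ attains the
stated products.
\end{proof}

\subsection{Materialized Predecessor}

The cascade encodes each component in coordinates set by older ones, so it is
not materialized. For predecessor this dependence can be avoided, which answers
the question in~\cite[Section~7.1]{WLC26}. We use two linear-space static
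structures. The structure of Alstrup, Brodal, and Rauhe~\cite{ABR01}, which we
call a \emph{finder}, returns some key in a given interval, or reports that
there is none, in $O(1)$ reads. A fusion tree~\cite{FW93} finds a predecessor
among $O(L)$ keys in $O(1)$ reads.

\begin{proposition}[Materialized Integer Predecessor]\label{prop:matpred}
Integer predecessor has a strongly materialized structure with $E=O(nL)$ and
$\Rhat=O(L)$. Its optimal product in that model is therefore $\Theta(nL^2)$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:binomial} with $h,W=O(L)$. A component with fewer than $L$
keys is a fusion tree. Cut any larger component $C$ into sorted blocks of
$\lceil L\rceil$ keys, and let $C'$ be the set of block minima. Store the
following, in order:
\begin{itemize}[itemsep=1pt,topsep=2pt]
\item a finder for $C$, and then $\lceil\log U\rceil+2$ finders for $C'$, each
with a dictionary giving the position of the key it returns;
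\item for each $y\in C'$ and each dyadic interval containing $y$, the largest
key of $C'$ in that interval;
\item a fusion tree for each block, followed by the values.
\end{itemize}
This depends only on $C$, takes $O(|C|)$ tokens, and can be padded to a length
determined by $|C|$.

For a query $x$ and $y\le x$, let $\delta(y)$ be the bit length of the exclusive
or of $x$ and $y$. It does not increase as $y$ increases to $x$. The evaluator
keeps the best predecessor $p$ seen so far, starting with $p=-1$ and
$\delta(-1)=\lceil\log U\rceil$. It skips $C$ if $C\cap(p,x]$ is empty. If it
finds a key there but $C'\cap(p,x]$ is empty, then the predecessor in $C$ lies
in the block of that key.

Otherwise it has some $y\in C'\cap(p,x]$. While $y<x$, the keys $y$ and $x$ lie
in the left and right halves of a dyadic interval of length $2^{\delta(y)}$. Ask
the next finder for a key at most $x$ in the right half. If there is one, it
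replaces $y$, and $\delta(y)$ decreases. If there is none, stop: the
predecessor in $C'$ is the largest key of $C'$ in the left half, which is
stored with $y$. Once the predecessor in $C'$ is known, one fusion tree
finishes the search.

A component that changes $p$ to $p'$ costs $O(1+\delta(p)-\delta(p'))$ forward
reads. These costs telescope to $O(W+\log U)=O(L)$. The matching lower bound is
Theorem~\ref{thm:membership}.
\end{proof}

\begin{thebibliography}{MRYY21}\small

\bibitem[ABR01]{ABR01}
S.~Alstrup, G.~S. Brodal, and T.~Rauhe.
Optimal static range reporting in one dimension. In \emph{STOC}, 2001.

\bibitem[BF03]{BF03}
G.~S. Brodal and R.~Fagerberg.
Lower bounds for external memory dictionaries. In \emph{SODA}, 2003.

\bibitem[BFC00]{BFC00}
M.~A. Bender and M.~Farach-Colton.
The LCA problem revisited. In \emph{LATIN}, 2000.

\bibitem[BGKL03]{BGKL03}
L.~Babai, A.~G\'al, P.~G. Kimmel, and S.~V. Lokam.
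Communication complexity of simultaneous messages.
\emph{SIAM J. Comput.}, 33(1), 2003.

\bibitem[BKS12]{BKS12}
J.~Bul\'anek, M.~Kouck\'y, and M.~Saks.
Tight lower bounds for the online labeling problem. In \emph{STOC}, 2012.

\bibitem[BS80]{BS80}
J.~L. Bentley and J.~B. Saxe.
Decomposable searching problems I: Static-to-dynamic transformation.
\emph{J. Algorithms}, 1(4), 1980.

\bibitem[CG86]{CG86}
B.~Chazelle and L.~J. Guibas.
Fractional cascading I: A data structuring technique.
\emph{Algorithmica}, 1, 1986.

\bibitem[FKS84]{FKS84}
M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{J. ACM}, 31(3), 1984.

\bibitem[FW93]{FW93}
M.~L. Fredman and D.~E. Willard.
Surpassing the information theoretic bound with fusion trees.
\emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
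\emph{J. Amer. Statist. Assoc.}, 58, 1963.

\bibitem[Meh81]{Meh81}
K.~Mehlhorn.
Lower bounds on the efficiency of transforming static data structures into
dynamic structures. \emph{Math. Systems Theory}, 15, 1981.

\bibitem[MRYY21]{MRYY21}
C.~Mathieu, R.~Rajaraman, N.~E. Young, and A.~Yousefi.
Competitive data-structure dynamization. In \emph{SODA}, 2021.
arXiv:2011.02615.

\bibitem[MT93]{MT93}
K.~Mehlhorn and A.~Tsakalidis.
Dynamic interpolation search. \emph{J. ACM}, 40(3), 1993.

\bibitem[PD06]{PD06}
M.~P\u{a}tra\c{s}cu and E.~D. Demaine.
Logarithmic lower bounds in the cell-probe model.
\emph{SIAM J. Comput.}, 35(4), 2006.

\bibitem[VZ13]{VZ13}
E.~Verbin and Q.~Zhang.
The limits of buffering: A tight lower bound for dynamic membership in the
external memory model. \emph{SIAM J. Comput.}, 42(1), 2013.

\bibitem[WLC26]{WLC26}
S.~Wang, Z.~Lu, and J.~Chen.
The price of order in the logarithmic method. arXiv:2608.06388, 2026.

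\bibitem[Yi08]{Yi08}
K.~Yi.
Dynamic indexability: The query-update tradeoff for one-dimensional range
queries. arXiv:0811.4346, 2008.

\bibitem[YZ10]{YZ10}
K.~Yi and Q.~Zhang.
On the cell probe complexity of dynamic membership. In \emph{SODA}, 2010.

\end{thebibliography}

\end{document}
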